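\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{How to prepare the Alice string of lowest energy in a vector Bose--Einstein condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the axisymmetric $N=1/2$ vortex is the unique energy minimum among all three-component fields with its asymptote, and is nonlinearly stable, for every antiferromagnetic interaction and every nonpositive quadratic Zeeman shift. Three smooth light masks and uniform microwave pulses create exactly this state, core included.
\end{abstract}
\maketitle

Half-quantum vortices, the Alice strings of a spinor condensate, have been observed in sodium as the decay products of ordinary vortices \cite{Seo}, and there are signs of the same decay in rubidium \cite{Xiao}. Simulations show that they also nucleate under rotation \cite{Ji}. Leonhardt and Volovik \cite{LV} proposed to write a single string directly, with a light spot and a uniform microwave field. Their procedure imprints the asymptotic phases. It does not produce the core, and it leaves open whether the string survives. Here we identify the string of lowest energy, prove that it tolerates small errors for all time, and show how to create it exactly with the same kinds of fields. We work in the mean-field theory of a uniform planar condensate.

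As in Ref.~\cite{LV}, we collect the components of the spin-1 order parameter into a complex vector ${\bf a}$, with $\Psi_{\pm1}=(a_x\pm ia_y)/\sqrt2$ and $\Psi_0=a_z$. The density is $n=|{\bf a}|^2$ and the magnetization is ${\bf F}=i\bar{\bf a}\times{\bf a}$. In suitable units the energy density is \cite{Ho}
\begin{equation}
{\cal H}=|\nabla{\bf a}|^2+\frac{c_0}{2}(n-n_\infty)^2+\frac{c_2}{2}|{\bf F}-F_\infty\hat{\bf z}|^2-q|\Psi_0|^2 .
\label{H}
\end{equation}
Here $q$ is the quadratic Zeeman shift. The chemical potential and the linear Zeeman shift fix $n_\infty=f_\infty^2+g_\infty^2$ and $F_\infty=f_\infty^2-g_\infty^2$, where we take $0<f_\infty\le g_\infty$. The nematic state of Ref.~\cite{LV} has $f_\infty=g_\infty$. In polar coordinates $(r,\phi)$ the asymptote of the string and its axisymmetric form are
\begin{equation}
\Psi^\infty=\begin{pmatrix}f_\infty e^{i\phi}\\0\\g_\infty\end{pmatrix},\qquad
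\Psi^A=\begin{pmatrix}f(r)e^{i\phi}\\0\\g(r)\end{pmatrix}.
\label{Alice}
\end{equation}
The state $\Psi^A$ is stationary if
\begin{equation}
f''+\frac{f'}{r}-\frac{f}{r^2}=V_+f,\qquad g''+\frac{g'}{r}=V_-g,\qquad
V_\pm=c_0(f^2+g^2-n_\infty)\pm c_2(f^2-g^2-F_\infty).
\label{ODE}
\end{equation}
For $c_0,c_2>0$ these equations have a unique regular positive solution with the limits $f_\infty,g_\infty$ \cite{ABM,AG}. It gives a smooth $\Psi^A$, with $f'(0)>0$ and $g(0)>0$. At large $r$ one has $f-f_\infty,\ g-g_\infty=O(r^{-2})$ and $f',g'=O(r^{-3})$.

The question is whether a core without axial symmetry, or one containing the $M=0$ component, can have lower energy. For spin 1 such questions have been studied by numerical relaxation \cite{Lovegrove}. For two components, Alama, Bronsard and Mironescu \cite{ABM} obtained a locally minimizing vortex as well as the axisymmetric one, without identifying the two. Global minimality is known for the director field alone, outside a fixed core \cite{DiMaggio}. It is also known for the scalar vortex, in the plane \cite{Mironescu}, in a disc \cite{CLWY} and with a gauge field \cite{Murakami}. The nonlinear stability of the scalar vortex was proved in Ref.~\cite{GPS}. We know of no earlier proof of either property for the spin-1 Alice string.

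Call a field \emph{admissible} if $\Psi-\Psi^A\in H^1(\mathbb R^2)$, that is, if this difference and its gradient are square integrable. No symmetry or smallness is assumed, and any number of additional vortex pairs is allowed. The excess energy is
\begin{equation}
{\cal E}[\Psi]=\int\bigl({\cal H}[\Psi]-{\cal H}[\Psi^A]\bigr).
\end{equation}
Integrals without limits are taken over a disc whose radius tends to infinity, and $\|\cdot\|$ is the $L^2$ norm on the plane. One integration by parts in the cross term shows that ${\cal E}$ is finite and continuous in the $H^1$ norm.

\medskip
{\bf Theorem.} \emph{Let $c_0>0$, $c_2>0$ and $q\le0$.}

\emph{(a) Every admissible field has ${\cal E}\ge|q|\,\|\Psi_0\|^2\ge0$. One has ${\cal E}=0$ only for $\Psi^A$, up to a translation, a constant phase and a uniform spin rotation.}

\emph{(b) For every $\epsilon>0$ there is $\delta>0$ such that, after these three operations, every admissible field with ${\cal E}<\delta$ obeys}
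\begin{equation}
\|\Psi-\Psi^A\|_{H^1(r<1/\epsilon)}+\|n-n^A\|+\bigl\||{\bf F}|-|{\bf F}^A|\bigr\|<\epsilon .
\label{close}
\end{equation}

\emph{(c) If ${\cal E}<\delta$ initially, then under the Gross--Pitaevskii evolution the conclusion of (b) holds at all times, with operations that may depend on time.}
\medskip

For equal populations the signs of $q$ and $c_2$ cannot be reversed. If $q>0$ one can turn the director towards $\hat{\bf z}$ in a distant region of size $\ell$, and if $c_2<0$ one can magnetize that region. The gain grows as $\ell^2$ and the gradient cost stays bounded, so ${\cal E}$ is unbounded below.

Setting $\Psi_0=0$ gives the theorem for a miscible binary mixture with equal masses and equal intraspecies couplings. Within the model (\ref{H}) the equal populations required in Ref.~\cite{LV} are unnecessary, since the minimum carries no domain wall when $f_\infty<g_\infty$. Applied to each cross section, part (a) also shows that the straight string has the lowest energy per unit length in three dimensions.

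The proof has five steps. Step (i) trades the vector field for two amplitudes and a length element. Steps (ii) and (iii) follow the plan that Murakami \cite{Murakami} outlines for the gauged scalar vortex: select one zero, build a Lipschitz function with convex sublevel sets around it, and pay for the error with the gain from rearrangement. We carry out this plan in full for a length element that need not come from a single phase. The standard facts on rearrangements are in Ref.~\cite{LL}, and the coarea and Crofton formulas in Ref.~\cite{Federer}.

It is enough to treat \emph{regular} fields. These are smooth, equal $\Psi^\infty$ for $r\ge L$ with some $L$, and have only finitely many zeros of ${\bf a}\cdot{\bf a}=\Psi_0^2+2\Psi_{+1}\Psi_{-1}$. They are dense among the admissible fields. Indeed, cutting off and smoothing gives the first two properties. By Sard's theorem, adding a generic small constant vector times a wider cutoff gives the third.

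\medskip
(i) \emph{Two amplitudes and a length element.} Define
\begin{equation}
u^2=\tfrac12(n-|{\bf F}|),\qquad v^2=\tfrac12(n+|{\bf F}|).
\end{equation}
Then $\lambda_{1,2}=(v\pm u)/\sqrt2$ are the singular values of the real matrix $({\rm Re}\,{\bf a},{\rm Im}\,{\bf a})$, so $u$ and $v$ are Lipschitz functions. Away from the zeros of ${\bf a}\cdot{\bf a}$ we can write locally
\begin{equation}
{\bf a}=e^{i\Phi}(\lambda_1\hat{\bf d}+i\lambda_2\hat{\bf e}),\qquad {\bf a}\cdot{\bf a}=2uv\,e^{2i\Phi},
\label{frame}
\end{equation}
with orthonormal real vectors $\hat{\bf d},\hat{\bf e}$. The fields $\Phi$, $\hat{\bf d}$ and $\lambda_2\hat{\bf e}$ are smooth, and both vectors change sign when $\Phi$ is shifted by $\pi$. Put $\hat{\bf l}=\hat{\bf d}\times\hat{\bf e}$ and $\chi_i=\hat{\bf e}\cdot\partial_i\hat{\bf d}$. Where $\lambda_2>0$, differentiation gives
\begin{equation}
|\partial_i{\bf a}|^2=(\partial_iu)^2+(\partial_iv)^2+u^2(\partial_i\Phi+\chi_i)^2+v^2(\partial_i\Phi-\chi_i)^2
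+\lambda_1^2(\hat{\bf l}\cdot\partial_i\hat{\bf d})^2+\lambda_2^2(\hat{\bf l}\cdot\partial_i\hat{\bf e})^2 .
\end{equation}
Since $v^2=u^2+|{\bf F}|$ and $\lambda_1^2\ge2u^2$, it follows that
\begin{equation}
|\nabla{\bf a}|^2=|\nabla u|^2+|\nabla v|^2+u^2m^2+\Gamma,\qquad
m^2=2|\nabla\Phi|^2+2|\nabla\hat{\bf d}|^2,\qquad \Gamma\ge|{\bf F}|\,|\nabla\Phi-\chi|^2 .
\label{split}
\end{equation}
Almost everywhere on the set $\lambda_2=0$ the gradient of $\lambda_2\hat{\bf e}$ vanishes, and Eq.~(\ref{split}) holds with $\Gamma=0$. Both fields (\ref{Alice}) have
\begin{equation}
\Phi=\frac\phi2,\qquad \hat{\bf d}=\hat{\bf x}\cos\frac\phi2+\hat{\bf y}\sin\frac\phi2,\qquad m=\frac1r .
\label{Aframe}
\end{equation}
For $\Psi^A$ one has, in addition, $\lambda_1=(f+g)/\sqrt2$ and $\lambda_2\hat{\bf e}=\sqrt2(g-f)\partial_\phi\hat{\bf d}$.

Suppose that ${\bf a}\cdot{\bf a}$ winds $k\ne0$ times along a closed curve. Then $\Phi$ changes by $\pi k$. If $k$ is odd, $\hat{\bf d}$ also travels to $-\hat{\bf d}$, a distance of at least $\pi$. Because $m\ge|\nabla\Phi|+|\nabla\hat{\bf d}|$, for either parity
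\begin{equation}
\oint m\,dl\ge2\pi .
\label{loop}
\end{equation}

\medskip
(ii) \emph{Choice of the centre.} There is a zero $x_0$ of ${\bf a}\cdot{\bf a}$ such that Eq.~(\ref{loop}) holds for every convex curve that surrounds $x_0$ and avoids the zeros, even if the winding along that curve vanishes.

To see this we use the uncrossing argument familiar from minimum odd cuts in graphs \cite{PR}. Consider bounded polygonal regions $G$, not necessarily connected, whose boundaries avoid the zeros. Put $\Pi(G)=\oint_{\partial G}m\,dl$, and call $G$ short if $\Pi(G)<2\pi$. By Eq.~(\ref{loop}) a short region contains zero total winding.

Suppose that every zero lies in a short region, and choose one region for each zero. Their edges cut the plane into finitely many cells. Comparing the two sides edge by edge gives
\begin{equation}
\Pi(G\setminus G')+\Pi(G'\setminus G)\le\Pi(G)+\Pi(G').
\end{equation}
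So the overlap of two short regions can be removed from one of them, leaving it short. This preserves their union and lowers the total count of cells. After finitely many such steps the zeros are covered by disjoint short regions, and the total winding is zero. But the total winding is one. Hence some zero $x_0$ lies in no short region. Approximating convex curves by polygons proves the claim.

\medskip
(iii) \emph{Rearrangement.} Let $\rho$ be any Lipschitz function with $0\le\rho\le f_\infty$ that equals $f_\infty$ for $r\ge L$ and vanishes exactly at the zeros of ${\bf a}\cdot{\bf a}$. Let $\rho_*(r)$ be the nondecreasing radial function whose sublevel sets have the same areas as those of $\rho$. It is Lipschitz and vanishes only at $r=0$. We claim that
\begin{equation}
J[\rho]\equiv\int\Bigl(\rho^2m^2-\frac{f^2}{r^2}\Bigr)\ \ge\ \int\frac{\rho_*^2-f^2}{r^2}-2\|\nabla\rho_*\|\bigl(\|\nabla\rho\|-\|\nabla\rho_*\|\bigr).
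\label{key}
\end{equation}

We first split the weight $\rho^2$ into layers. Write $j=\rho_*^2/r$ as $j=hb$, where $b'/b=\min(j'/j,0)$ and $b(L)=1$. Then $b$ is nonincreasing, $h$ is nondecreasing and $h(0)=0$. Since $j'/j\ge-1/r$, the function $P=rb$ is nondecreasing, and $P=L$ for $r\ge L$. Moreover,
\begin{equation}
bh'=\max\Bigl(\frac{2\rho_*\rho_*'}{r}-\frac{\rho_*^2}{r^2},\,0\Bigr)\le(\rho_*')^2 .
\label{cost}
\end{equation}
Let $R(x)$ be the largest $r\le L$ with $\rho_*(r)=\rho(x)$. Then
\begin{equation}
\rho^2=P(R)\int_0^Rh'(r_0)\,dr_0 .
\label{layers}
\end{equation}
For $r\le L$ the set $\{R<r\}=\{\rho<\rho_*(r)\}$ has area at most $\pi r^2$, with equality if $\rho_*'(r)>0$. Denote the length of the level set $\{\rho=\rho_*(r)\}$ by $2\pi p(r)$. By the isoperimetric inequality, $p(r)\ge r$ wherever $\rho_*'(r)>0$.

Fix $r_0\in(0,L)$ with $\rho_*'(r_0)>0$ for which this level set is rectifiable and $p=p(r_0)$ is finite. Almost every $r_0$ with $h'(r_0)>0$ qualifies. Let $\Omega$ be the open set $\{R<r_0\}$. For a unit vector $\nu$ and $\tau>0$ consider the line $\{y:(y-x_0)\cdot\nu=\tau\}$. Let $p_\nu\le2L$ be the measure of those $\tau$ for which the line meets $\Omega$. Such a line meets $\partial\Omega$ at least twice, so Crofton's formula gives $\oint p_\nu\,d\nu\le2\pi p$. Define
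\begin{equation}
S(x)=r_0+\sup_\nu\,\bigl|\{\tau:\ 0<\tau<(x-x_0)\cdot\nu,\ \mbox{the line }(\nu,\tau)\mbox{ misses }\Omega\}\bigr| .
\end{equation}
This function is Lipschitz, with $|\nabla S|\le1$, and it is locally constant in $\Omega$.

For $s>r_0$ the set $K_s=\{S\le s\}$ is an intersection of half-planes and contains $x_0$ in its interior. Its support function about $x_0$ is at most $s-r_0+p_\nu$. Therefore $K_s$ lies in the disc $r\le s+3L$, and by Cauchy's formula its perimeter is at most $2\pi(s+p-r_0)$. For all but countably many $s$ the set $\{S=s\}$ has zero area and avoids the zeros. The open convex set $\{S<s\}$ is then the interior of $K_s$. Thus $\{S=s\}=\partial K_s$, and step (ii) applies to this curve.

Next introduce the nonnegative, nonincreasing functions
\begin{equation}
U_1(s)=-\int_s^\infty b^2\Bigl(\frac1P\Bigr)'dr,\qquad U_2(s)=-\int_s^\infty\frac{2b'}{r}\,dr .
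\end{equation}
The first vanishes for $s\ge L$. They satisfy
\begin{equation}
U_1(s)+U_2(s)=\frac{b(s)}{s},\qquad \int_{r_0}^\infty U_2\,ds\le2b(r_0),\qquad \frac{b(S)^2}{P(R)}\le U_1(R)+U_2(S).
\label{U}
\end{equation}
The first relation follows by differentiating $b^2/P$, and the second by exchanging the integrations. The third is an equality at $R=S$. The $R$-derivative of its right side minus its left side is $[b(R)^2-b(S)^2](1/P)'(R)$, which is nonnegative for $R>S$ and nonpositive for $R<S$.

Outside $\Omega$ we therefore have
\begin{equation}
P(R)m^2\ge2b(S)m|\nabla S|-\frac{b(S)^2}{P(R)}|\nabla S|^2\ge\bigl[2b(S)m-U_2(S)\bigr]|\nabla S|-U_1(R).
\label{pointwise}
\end{equation}
Integrate over $\{r_0<S<s_1\}\setminus\Omega$, with $s_1>L$. As $\nabla S=0$ in $\Omega$, the coarea formula turns the first term on the right into integrals over the complete curves $\partial K_s$. For the last term, use that $\{r_0\le R<s\}$ has area at most $\pi(s^2-r_0^2)$ for $s\le L$. By Eqs.~(\ref{loop}) and (\ref{U}), the integral of the right side is at least
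\begin{equation}
2\pi\int_{r_0}^{s_1}\bigl[2b-(s+p-r_0)U_2-sU_1\bigr]ds\ \ge\ 2\pi\int_{r_0}^{s_1}b\,ds-4\pi(p-r_0)b(r_0).
\end{equation}
For $r>L$ the left side of Eq.~(\ref{pointwise}) equals $L/r^2$, and it contributes at most $2\pi L\ln[(s_1+3L)/L]$. As $s_1\to\infty$ this cancels against $2\pi\int_L^{s_1}b\,ds=2\pi L\ln(s_1/L)$. We are left with
\begin{equation}
\int_{r<L,\ R\ge r_0}P(R)m^2\ \ge\ 2\pi\int_{r_0}^Lb\,ds-4\pi\,[p(r_0)-r_0]\,b(r_0).
\end{equation}
Multiply by $h'(r_0)$ and integrate over $r_0$. Equations (\ref{layers}) and (\ref{cost}) give
\begin{equation}
\int_{r<L}\rho^2m^2\ \ge\ \int_{r<L}\frac{\rho_*^2}{r^2}-4\pi\int_{\rho_*'>0}(\rho_*')^2(p-r)\,dr .
\end{equation}
Finally, write $\rho_*'=\omega(\rho_*)$, setting $\omega=0$ at the values where $\rho_*$ has no positive derivative. The coarea formula, the Cauchy--Schwarz inequality and the equality of areas give
\begin{equation}
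2\pi\int_{\rho_*'>0}(\rho_*')^2p\,dr=\int\omega(\rho)|\nabla\rho|\le\|\omega(\rho)\|\,\|\nabla\rho\|=\|\nabla\rho_*\|\,\|\nabla\rho\| .
\end{equation}
Since $2\pi\int_0^L(\rho_*')^2r\,dr=\|\nabla\rho_*\|^2$, Eq.~(\ref{key}) follows.

\medskip
(iv) \emph{The energy bound.} Put $X=u^2-f_\infty^2$ and $Y=v^2-g_\infty^2$. Since $F_\infty\le0$, we have $|{\bf F}-F_\infty\hat{\bf z}|\ge\bigl||{\bf F}|+F_\infty\bigr|=|X-Y|$. The two interaction terms of Eq.~(\ref{H}) are thus at least
\begin{equation}
W(X,Y)=\frac{c_0}{2}(X+Y)^2+\frac{c_2}{2}(X-Y)^2\ge\gamma(X^2+Y^2),\qquad\gamma=\min(c_0,c_2).
\end{equation}
For $\Psi^A$ they equal $W^A=W(f^2-f_\infty^2,g^2-g_\infty^2)$. By Eq.~(\ref{split}),
\begin{equation}
{\cal E}\ge J[u]+\|\nabla u\|^2-\|\nabla f\|^2+\|\nabla v\|^2-\|\nabla g\|^2+\int\bigl(W-W^A+\Gamma+|q||\Psi_0|^2\bigr).
\label{first}
\end{equation}

Let $u_1=\min(u,f_\infty)$. Let $v_1=\max(v,g_\infty)$ if $c_0\ge c_2$, and $v_1=\min(v,g_\infty)$ otherwise. Denote the corresponding values of $X,Y$ by $X_1,Y_1$. The cross term of $W$ is $(c_0-c_2)XY$, and our choice of signs gives
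\begin{equation}
W(X,Y)\ge W(X_1,Y_1)+W(X-X_1,Y-Y_1),\qquad (c_0-c_2)X_1Y_1=-|c_0-c_2|\,|X_1|\,|Y_1| .
\end{equation}
Let $u_*,v_*$ be obtained by the symmetric decreasing rearrangement of $f_\infty-u_1$ and $|v_1-g_\infty|$. By the Hardy--Littlewood inequality this does not increase $\int W(X_1,Y_1)$. By the P\'olya--Szeg\H{o} inequality, $\|\nabla v_*\|\le\|\nabla v\|$. For $u$, Eq.~(\ref{key}) with $\rho=u_1$ gives
\begin{equation}
J[u]+\|\nabla u\|^2\ge\int\frac{u_*^2-f^2}{r^2}+\|\nabla u_*\|^2+\bigl(\|\nabla u_1\|-\|\nabla u_*\|\bigr)^2+\|\nabla(u-u_1)\|^2 .
\end{equation}

To compare $u_*,v_*$ with $f,g$ we divide by the solution, as in Ref.~\cite{LM}. Integration by parts and Eq.~(\ref{ODE}) give
\begin{align}
\|\nabla u_*\|^2-\|\nabla f\|^2+\int\frac{u_*^2-f^2}{r^2}&=\Bigl\|f\nabla\frac{u_*}{f}\Bigr\|^2-\int V_+(u_*^2-f^2),\\
\|\nabla v_*\|^2-\|\nabla g\|^2&=\Bigl\|g\nabla\frac{v_*}{g}\Bigr\|^2-\int V_-(v_*^2-g^2).
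\label{divide}
\end{align}
The boundary terms vanish because $u_*=O(r)$ at the origin and $f',g'=O(r^{-3})$ at infinity. Equation (\ref{divide}) holds equally for the nonradial function $v$. The terms with $V_\pm$ cancel the linear part of the expansion of $W$ about $W^A$, and the quadratic part is $W(u_*^2-f^2,v_*^2-g^2)$. Dropping some nonnegative terms, we obtain
\begin{align}
{\cal E}\ \ge\ &|q|\,\|\Psi_0\|^2+\gamma\|u_*^2-f^2\|^2+\gamma\|v_*^2-g^2\|^2+\Bigl\|f\nabla\frac{u_*}{f}\Bigr\|^2\nonumber\\
&+\bigl(\|\nabla u_1\|-\|\nabla u_*\|\bigr)^2+\|\nabla(u-u_1)\|^2+\gamma\|u^2-u_1^2\|^2 .
\label{main}
\end{align}
By density this proves the inequality in (a).

\medskip
(v) \emph{Uniqueness and stability.} Take any sequence of regular fields with ${\cal E}\to0$; we omit its index. For (b) it suffices to show that along a subsequence, after the three symmetry operations, $u^2-f^2$ and $v^2-g^2$ tend to zero in $L^2$ and ${\bf a}\to{\bf a}^A$ locally in $H^1$.

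We begin with $u$. Put $\zeta=u_*/f-1$. By Eq.~(\ref{main}), $\|f\nabla\zeta\|\to0$ and $\zeta\to0$ in $L^2(r>1)$. Hardy's inequality
\begin{equation}
\int_0^1\zeta^2r\,dr\le C\int_0^2(\zeta')^2r^3dr+C\int_1^2\zeta^2dr
\end{equation}
extends this convergence to $r<1$. Hence $\nabla u_*\to\nabla f$ in $L^2$, and by Eq.~(\ref{main}) also $\|\nabla u_1\|\to\|\nabla f\|$. As the limit of $u_*$, the profile $f$ is nondecreasing. It is analytic and not constant, so the zeros of $f'$ are isolated and the distribution function of $f_\infty-f$ is locally absolutely continuous.

We now use a theorem of Burchard and Guo \cite{BG}. Let $\psi$ be symmetric decreasing with such a distribution function, and let $\psi_k\ge0$ vanish at infinity. If the gradients of the rearranged $\psi_k$ converge to $\nabla\psi$ in $L^2$, and $\|\nabla\psi_k\|\to\|\nabla\psi\|$, then after translations $\nabla\psi_k\to\nabla\psi$ in $L^2$.

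We apply this to $f_\infty-u_1$ and perform the translations, which do not affect Eqs.~(\ref{key}) and (\ref{first}). Along a subsequence, $u_1$ converges locally to $f$ plus a constant. The constant is zero, because $0\le u_1\le f_\infty$ and $f$ fills this range. The norms $\|f_\infty^2-u_1^2\|=\|f_\infty^2-u_*^2\|$ converge to $\|f_\infty^2-f^2\|$, so the convergence is global. With Eq.~(\ref{main}) we conclude that
\begin{equation}
\|u^2-f^2\|\to0,\qquad\|\nabla u-\nabla f\|\to0,
\label{uconv}
\end{equation}
and likewise for $u_1$. Now use Eq.~(\ref{divide}) for $v$ in Eq.~(\ref{first}). Since $V_+\in L^2$,
\begin{equation}
J[u]+\Bigl\|g\nabla\frac vg\Bigr\|^2+\gamma\|v^2-g^2\|^2+\int\Gamma\le o(1).
\label{second}
\end{equation}

To control the phases we apply Eq.~(\ref{key}) to $\rho=\eta(r)\Lambda(u_1)$. Here $\eta$ is smooth and nondecreasing, with $\frac12\le\eta\le1$ and $\eta=1$ at large $r$. The function $\Lambda$ is smooth and strictly increasing, with $0\le\Lambda(s)\le s$ and $\Lambda(s)=s$ near $f_\infty$. Put $\rho_0=\eta\Lambda(f)$, which is radial and increasing. By Eq.~(\ref{uconv}), $\rho^2-\rho_0^2$ and $\nabla(\rho-\rho_0)$ tend to zero in $L^2$. Rearrangement contracts $L^2$ distances, so $\|\rho_*^2-\rho_0^2\|\to0$. Lower semicontinuity and $\|\nabla\rho_*\|\le\|\nabla\rho\|$ then give $\|\nabla\rho_*\|\to\|\nabla\rho_0\|$. Using Fatou's lemma near the origin, we find
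\begin{equation}
\liminf J[\rho]\ge\int\frac{\rho_0^2-f^2}{r^2}.
\end{equation}
The choice $\rho=u_1$ shows that $\liminf J[u]\ge0$, so each term of Eq.~(\ref{second}) tends to zero. In particular $v$ converges to $g$ in the sense of Eq.~(\ref{uconv}). Subtracting $J[\rho]$ from $J[u]$ gives
\begin{equation}
\limsup\int(u^2-\rho^2)m^2\le\int\frac{f^2-\rho_0^2}{r^2}<\infty .
\label{local}
\end{equation}
With $\Lambda(s)=s$, Eqs.~(\ref{local}) and (\ref{split}) yield
\begin{equation}
\limsup\int(1-\eta^2)|\nabla{\bf a}|^2\le\int(1-\eta^2)|\nabla{\bf a}^A|^2
\label{sharp}
\end{equation}
for every $\eta$. A subsequence therefore converges weakly in $H^1$ on every disc, to a field $\tilde{\bf a}$ with amplitudes $u=f$ and $v=g$. In particular $f\le g$. By analyticity and $f(0)<g(0)$, this inequality is strict almost everywhere.

The winding cannot escape to infinity. Let $s_0=f(1)/2$. Equation (\ref{local}) with $\eta=1$ and $\Lambda(s)=s/2$ for $s\le s_0$ shows that $\int_{u<s_0}u^2m^2$ is bounded. On almost every circle $r=r_1>1$ a further subsequence converges uniformly. Along it, eventually $u>s_0$ on the circle, and ${\bf a}\cdot{\bf a}$ has there the same winding $k$ as the limit field. The Jacobian of the Lipschitz map $ue^{2i\Phi}={\bf a}\cdot{\bf a}/2v$ is at most $\sqrt2\,um|\nabla u|$ in modulus. The degree formula thus gives
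\begin{equation}
\pi s_0^2\,|1-k|\le\sqrt2\int_{u<s_0,\ r>r_1}um\,|\nabla u| .
\end{equation}
By Eq.~(\ref{uconv}) the area of this domain tends to zero, and so does the integral of $|\nabla u|^2$ over it. Hence $k=1$. The phase factor $e^{2i\Phi}$ of $\tilde{\bf a}$ is in $H^1$ on every annulus, so its winding is one on almost every circle about the origin.

Equations (\ref{split}) and (\ref{loop}) hold for $\tilde{\bf a}$ by the chain rule. They give $\oint m^2dl\ge2\pi/r$ on these circles, and so
\begin{equation}
\int(1-\eta^2)|\nabla\tilde{\bf a}|^2\ge\int(1-\eta^2)|\nabla{\bf a}^A|^2 .
\end{equation}
By Eq.~(\ref{sharp}) and lower semicontinuity this is an equality, and the local convergence is strong. Equality forces $\Phi=\phi/2+{\rm const}$. It also forces $\hat{\bf d}$ to be independent of $r$ and to run at constant speed along half of a great circle. Finally it forces $\Gamma=0$, so that $\chi=\nabla\Phi$ and $\hat{\bf e}=2\partial_\phi\hat{\bf d}$. By Eqs.~(\ref{frame}) and (\ref{Aframe}), $\tilde{\bf a}$ equals ${\bf a}^A$ up to a constant phase and a spin rotation. This proves (b). If ${\cal E}=0$, let $\epsilon\to0$ in (b). The $L^2$ terms in Eq.~(\ref{close}) keep the translations bounded, and the uniqueness in (a) follows.

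For (c), note that $\delta\Psi=\Psi-\Psi^A$ obeys a cubic Schr\"odinger equation with smooth bounded coefficients. It is locally well posed in $H^1$ and conserves ${\cal E}$, as in the scalar case \cite{BS}. Expansion about $\Psi^A$ gives
\begin{equation}
{\cal E}=\|\nabla\delta\Psi\|^2+\frac{c_0}{2}\|n-n^A\|^2+\frac{c_2}{2}\|{\bf F}-{\bf F}^A\|^2+O(\|\delta\Psi\|^2).
\label{expand}
\end{equation}
The equation of motion gives $|d\|\delta\Psi\|^2/dt|\le C\|\delta\Psi\|(\|n-n^A\|+\|{\bf F}-{\bf F}^A\|)\le C'({\cal E}+\|\delta\Psi\|^2)$. By Gronwall's inequality the $H^1$ norm stays finite. The solution is therefore global, and (b) applies at each instant. The theorem is proved.

\medskip
The theorem turns the creation of a lasting Alice string into the task of making ${\cal E}$ small. A phase mask acting on the homogeneous state \cite{LV,Dobrek} cannot do this, because it leaves $|\Psi_{+1}|$ constant. A continuous mask writes no winding, and the ideal singular mask writes $\Psi^\infty$, whose energy diverges at the axis. The remedy is to place the light pulses between resonant microwave pulses, so that they also move population.

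Let the Pauli matrices $\sigma_{x,y,z}$ act on $(\Psi_{+1},\Psi_{-1})$. A short off-resonant light pulse, with its scalar shift compensated, acts as $e^{i\theta({\bf r})\sigma_z}$, where $\theta$ follows the intensity. Between two opposite uniform $\pi/2$ pulses on this pair of levels it acts as $e^{i\theta\sigma_x}$ or $e^{i\theta\sigma_y}$, according to the microwave phase. As in Ref.~\cite{LV}, we neglect the evolution of the condensate during the pulses.

First shape the density to $n^A=f^2+g^2$ with a static round light spot. For equal populations, the state $\sqrt{n^A/2}\,(1,0,1)$ is stationary in the potential $\nabla^2\sqrt{n^A}/\sqrt{n^A}-c_0(n^A-n_\infty)$. Switch the spot off and bring all atoms to $M=-1$ with a uniform pulse. Then apply three masks, with the angles
\begin{equation}
\alpha=\arcsin\frac{f\sin\phi}{\sqrt{f^2+g^2}},\qquad\beta=\arctan\frac{f\cos\phi}{g}.
\end{equation}
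Since $\sigma_x$ and $\sigma_y$ anticommute,
\begin{equation}
e^{i\beta\sigma_y/2}\,e^{i\alpha\sigma_x}\,e^{i\beta\sigma_y/2}\begin{pmatrix}0\\\sqrt{n^A}\end{pmatrix}
=\sqrt{n^A}\begin{pmatrix}\cos\alpha\sin\beta+i\sin\alpha\\\cos\alpha\cos\beta\end{pmatrix}
=\begin{pmatrix}fe^{i\phi}\\g\end{pmatrix}.
\label{protocol}
\end{equation}
The result is exactly $\Psi^A$. The masks are smooth everywhere, including the axis, and have no cut. Because $f\le g$, we have $|\alpha|,|\beta|\le\pi/4$. A constant offset makes the intensities positive, and a uniform rotation undoes it.

Suppose that each mask is wrong by a function of $H^1$ norm at most $\kappa\le1$. The ideal masks and $\sqrt{n^A}$ have bounded gradients, so the final state differs from $\Psi^A$ by $O(\kappa)$ in $H^1$. By Eq.~(\ref{expand}), ${\cal E}=O(\kappa^2)$. For example, Eq.~(\ref{ODE}) shows that the second derivatives of $\alpha$ and $\beta$ belong to $H^1$. By Taylor's formula a Gaussian blur of width $w$ then gives $\kappa=O(w^2)$, and hence ${\cal E}=O(w^4)$. Errors that do not decay at infinity are outside this estimate.

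If a Raman field with unit orbital angular momentum is available \cite{Wright}, the pulses need not be short. As in the fast-forward method \cite{MN}, we prescribe the path and read off the fields. Put $\Theta=\arctan(f/g)$, let $s(t)$ go smoothly from 0 to 1 in any time, and take
\begin{equation}
\Psi(t)=\sqrt{n^A}\,\bigl(e^{i\phi}\sin s\Theta,\ 0,\ \cos s\Theta\bigr).
\end{equation}
The Gross--Pitaevskii operator multiplies the two nonzero components by smooth, bounded, real functions $\mu_\pm(r,s)$. The path is therefore an exact solution under the light shifts $-\mu_\pm$ and the coupling $i\dot s\,\Theta e^{i\phi}|{+1}\rangle\langle{-1}|+{\rm h.c.}$, and it ends at $\Psi^A$.

Either sequence creates the Alice string of lowest energy. Our proof gives no numerical value for the tolerance $\delta$, and it does not exclude a drift of the centre. Once ${\cal E}<\delta$, however, the string and its magnetized core keep their form, in the sense of Eq.~(\ref{close}), for all time.

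\begin{thebibliography}{99}

\bibitem{Seo} S. W. Seo, S. Kang, W. J. Kwon \& Y. Shin, Phys. Rev. Lett. {\bf 115}, 015301 (2015).

\bibitem{Xiao} Y. Xiao, M. O. Borgh, L. S. Weiss, A. A. Blinova, J. Ruostekoski \& D. S. Hall, Commun. Phys. {\bf 4}, 52 (2021).

\bibitem{Ji} A.-C. Ji, W. M. Liu, J. L. Song \& F. Zhou, Phys. Rev. Lett. {\bf 101}, 010402 (2008).

\bibitem{LV} U. Leonhardt \& G. E. Volovik, ``How to create Alice string (half-quantum vortex) in a vector Bose-Einstein condensate'', JETP Lett. {\bf 72}, 46 (2000).

\bibitem{Ho} T.-L. Ho, Phys. Rev. Lett. {\bf 81}, 742 (1998); T. Ohmi \& K. Machida, J. Phys. Soc. Jpn. {\bf 67}, 1822 (1998); for the Zeeman terms, Y. Kawaguchi \& M. Ueda, Phys. Rep. {\bf 520}, 253 (2012).

\bibitem{ABM} S. Alama, L. Bronsard \& P. Mironescu, J. Funct. Anal. {\bf 256}, 1118 (2009); ``On compound vortices in a two-component Ginzburg--Landau functional'', arXiv:1211.5657.

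\bibitem{AG} S. Alama \& Q. Gao, ``Symmetric vortices for two-component Ginzburg--Landau systems'', J. Differential Equations {\bf 255}, 3564 (2013), arXiv:1211.5652.

\bibitem{Lovegrove} J. Lovegrove, M. O. Borgh \& J. Ruostekoski, Phys. Rev. A {\bf 86}, 013613 (2012); Phys. Rev. A {\bf 93}, 033633 (2016).

\bibitem{DiMaggio} Y. DiMaggio, arXiv:2609.30346, Sec.~V.

\bibitem{Mironescu} P. Mironescu, C. R. Acad. Sci. Paris S\'er. I {\bf 323}, 593 (1996).

\bibitem{CLWY} H.-G. Chen, Y. Liu, J. Wei \& W. Yang, ``On Brezis' open problem 2.2'', arXiv:2608.15957; R. Ignat \& L. Nguyen, arXiv:2609.35398.

\bibitem{Murakami} K. Murakami, ``Uniqueness and axial symmetry of degree-one minimizers for the magnetic Ginzburg--Landau energy'', arXiv:2612.37158.

\bibitem{GPS} P. Gravejat, E. Pacherie \& D. Smets, ``On the stability of the Ginzburg--Landau vortex'', Proc. London Math. Soc. {\bf 125}, 1015 (2022).

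\bibitem{LL} E. H. Lieb \& M. Loss, \emph{Analysis}, 2nd ed. (AMS, 2001); A. Baernstein II, \emph{Symmetrization in Analysis} (Cambridge University Press, 2019).

\bibitem{Federer} H. Federer, \emph{Geometric Measure Theory} (Springer, 1969), Sec.~3.2.

\bibitem{PR} M. W. Padberg \& M. R. Rao, Math. Oper. Res. {\bf 7}, 67 (1982).

\bibitem{LM} L. Lassoued \& P. Mironescu, J. Anal. Math. {\bf 77}, 1 (1999).

\bibitem{BG} A. Burchard \& Y. Guo, ``Compactness via symmetrization'', J. Funct. Anal. {\bf 214}, 40 (2004).

\bibitem{BS} F. Bethuel \& D. Smets, Differential Integral Equations {\bf 20}, 325 (2007).

\bibitem{Dobrek} \L. Dobrek, M. Gajda, M. Lewenstein, K. Sengstock, G. Birkl \& W. Ertmer, Phys. Rev. A {\bf 60}, R3381 (1999).

\bibitem{Wright} K. C. Wright, L. S. Leslie, A. Hansen \& N. P. Bigelow, Phys. Rev. Lett. {\bf 102}, 030405 (2009).

\bibitem{MN} S. Masuda \& K. Nakamura, Phys. Rev. A {\bf 78}, 062108 (2008).

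\end{thebibliography}
\end{document}
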